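\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LIST}{\mathsf{LIST}}
\newcommand{\CLONE}{\mathsf{CLONE}}
\newcommand{\poly}{\operatorname{poly}}

\title{A Simpler Proof of the Structure Theorem for\\ List Recovery of Subspace-Design Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
List recovery asks for all codewords that take one of $\ell$ prescribed values in many coordinates. For a linear code within $\eps$ of capacity, the answer can have size exponential in $1/\eps$. Goyal and Guruswami proved that, inside a low-dimensional subspace of a subspace-design code, the answer is covered by polynomially many sum-sets with few summands, and that these can be found in time polynomial in $1/\eps$. Their proof draws coordinates from an adaptive, dimension-weighted distribution and analyzes it with a potential function.

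We give a proof that uses only uniformly random coordinates. We keep a pool of sets of coordinates, extend a copy of a member by a random coordinate, and discard the original with a fixed probability. On average, the number of error-free members does not fall, while the total dimension that the members leave undetermined does. These two facts give the theorem with no loss in the radius, the number of sum-sets, the number of summands, or the success probability.
\end{abstract}

\section{Introduction}

In list recovery~\cite{GI01}, a decoder is given a few candidate symbols for each position of a codeword. Some of the candidate sets may miss the true symbol, and the decoder must report every codeword that is consistent with enough of them.

\medskip
\noindent\textbf{List recovery.} Given a code $\cC\subseteq\Sigma^n$, a radius $\delta$, and sets $L_1,\dots,L_n\subseteq\Sigma$ of size at most $\ell$, find all $c\in\cC$ such that $c_i\notin L_i$ for at most $\delta n$ coordinates $i$. List decoding is the case $\ell=1$.

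\medskip
Folded Reed--Solomon (FRS) codes of rate $R$ can be list-recovered up to radius $1-R-\eps$, which is essentially the largest possible~\cite{GR08}. The standard decoders have two steps. The first finds a space of dimension $O(\ell/\eps)$ that contains the list~\cite{GW13}, and can be done in near-linear time~\cite{GHKS25}. The second \emph{prunes} this space~\cite{KRSW23,Tam24,AHS25}. Pruning needs only the \emph{subspace-design} property: requiring a random coordinate to vanish multiplies the dimension of a small space of codewords by at most about $R$, on average.

For $\ell=1$, Ashvinkumar, Habib and Srivastava~\cite{AHS25} showed how to prune in time polynomial in $1/\eps$. For $\ell\ge2$ the list can have $\ell^{\Omega(R/\eps)}$ elements~\cite{CZ25,LMS25,LS25}, so it cannot even be written down in that time. Goyal and Guruswami~\cite{GG25b} showed that one can still compute a short description of a small set containing it. The description is a union of \emph{$(u,\ell)$ sum-sets}, meaning sets $B_1+\dots+B_m$ with $m\le u$ and $|B_j|\le\ell$ for all $j$.

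\subsection{Our Results}

We give a simpler proof of their theorem. The terminology is defined in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{GG25b}}]\label{thm:intro}
Let $\cC\subseteq(\F_q^s)^n$ be a $\tau$-subspace-design code of rate $R$ with $\tau(r)\le R+\eps/4$. Given an $r$-dimensional subspace $\cH\subseteq\cC$ and input lists of size $\ell$, a randomized algorithm outputs $\poly(\log\ell,1/\eps,r)$ many $(u,\ell)$ sum-sets. With probability at least $0.99$, they cover every word of $\cH$ within distance $1-R-\eps$ of the input. Here $u\le r$ always, and
\[
u=O\Bigl(\frac R\eps\Bigl(1+\log\frac{r\eps}{R}\Bigr)\Bigr)\qquad\text{when }1\le R/\eps\le r.
\]
The running time is $\widetilde O(n\log q\cdot\poly(\ell/\eps,r,s))$.
\end{theorem}

We prove the explicit form of this statement, \cite[Theorem 3.9]{GG25b}, for all values of the parameters (Theorem~\ref{thm:main}). The proof starts from the definition of a subspace-design code and uses no outside result. Taking $\ell=1$ gives a new proof that pruning for list decoding can be done in time polynomial in $1/\eps$.

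The authors of~\cite{AHS25} single out the non-uniform, adaptive choice of coordinates as the main idea of their algorithm, and~\cite{GG25b} builds on that choice. Our coordinates are independent and uniform, and can be drawn before $\cH$ is known. The cost is a larger polynomial in $r/\eps$ in the running time, though that term is not multiplied by $n$.

\subsection{Overview of Techniques}

Fix a codeword $c\in\cH$ that agrees with the lists on a set $A$ of at least $\rho n$ coordinates, where $\rho\approx R+\eps$. We want to find, without knowing $A$, a small set $T\subseteq A$ on which the words of $\cH$ are determined. Linear algebra then turns $T$ into a sum-set containing $c$.

Let $d(T)$ be the dimension that $T$ leaves undetermined. Adding a uniformly random coordinate to $T$ keeps it inside $A$ with probability at least $\rho$, and multiplies $d(T)$ by at most about $R$ on average. We therefore keep a pool of sets and repeat one step:
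\begin{quote}
\emph{Add a random coordinate to a copy of $T$, and delete $T$ itself with probability $\rho$.}
\end{quote}
The analysis consists of two counts.
\begin{itemize}
\item If $T\subseteq A$, the step creates at least $\rho$ subsets of $A$ on average and destroys $\rho$. So the number of members inside $A$ does not go down.
\item The step creates at most about $R\,d(T)$ dimensions on average and destroys $\rho\,d(T)$. So the total dimension goes down by at least about $\eps$.
\end{itemize}
Start with $M$ empty sets, of total dimension $Mr$. After about $Mr/\eps$ steps the dimension is used up, and we still expect at least $M$ members inside $A$. A random member therefore succeeds with probability about $\eps/r$ or more.

To keep $T$ small we skip, as in~\cite{GG25b}, any coordinate that lowers the dimension by less than an $\eta'$ fraction. Skipping inflates the new dimension by a factor of at most $1/(1-\eta')$. Its only effect on the argument is thus to replace $R$ by $R/(1-\eta')$ in the second count.

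\subsection{Related Work}

The theorem, the idea of skipping coordinates that make little progress, and the passage from coordinates to sum-sets are all due to Goyal and Guruswami~\cite{GG25b}. Theirs is the only earlier proof we know of. Pruning without looking at the received word comes from their paper~\cite{GG25a}; a related lemma appears in~\cite{JLR26}. Pruning with uniform coordinates goes back to Kopparty, Ron-Zewi, Saraf and Wootters~\cite{KRSW23}. So does the way we derive a list-size bound from a success probability and then take a union bound. Bounds that are linear in the dimension were introduced by Srivastava~\cite{Sri25} and made algorithmic in~\cite{AHS25}.

Copying the partial runs of a randomized process is an old technique, familiar from the minimum-cut algorithm of Karger and Stein~\cite{KS96} and the ``go with the winners'' algorithms of Aldous and Vazirani~\cite{AV94}. Our contribution is to use it in place of weighted pruning, with the analysis in Lemmas~\ref{lem:step}(a) and~\ref{lem:pool}.

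Sharper combinatorial bounds on the list size follow from Brascamp--Lieb inequalities~\cite{BCDZ25}. The sum-set theorem has since been used to list-recover subspace-evasive subcodes of FRS codes~\cite{BCC26}. See~\cite{KR26} for a survey of the area.

\section{Preliminaries}\label{sec:prelim}

The alphabet is $\Sigma=\F_q^s$, and a code is an $\F_q$-linear subspace $\cC\subseteq\Sigma^n$. Its rate is $\dim\cC/(sn)$. Subspaces are given to algorithms by a basis.

\subsection{The list-recovery problem}

For input lists $L_1,\dots,L_n\subseteq\Sigma$ and a set of words $\cH\subseteq\Sigma^n$, we write
\[
\LIST(\cH,\delta)=\bigl\{c\in\cH:\ c_i\in L_i\text{ for at least }(1-\delta)n\text{ coordinates }i\bigr\}.
\]

\begin{definition}[Sum-sets]
A \emph{$(u,\ell)$ sum-set} in $\cH$ is a set $\{b_1+\dots+b_m: b_j\in B_j\}$, where $m\le u$ and each $B_j\subseteq\cH$ has at most $\ell$ elements. It is described by listing $B_1,\dots,B_m$.
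\end{definition}

\subsection{Subspace-design codes}

Subspace designs were introduced in~\cite{GX13}. We use the formulation of~\cite{GG25a,GG25b}.

\begin{definition}[Subspace-design property]\label{def:design}
A code $\cC$ is a \emph{$\tau$-subspace-design code} if, for every $r$ and every subspace $V\subseteq\cC$ of dimension at most $r$,
\[
\frac1n\sum_{i=1}^n\dim\{c\in V: c_i=0\}\le\tau(r)\dim V.
\]
\end{definition}

\section{The Structure Theorem and Its Algorithm}\label{sec:main}

Throughout this section, $\cC$ is a $\tau$-subspace-design code and $\cH\subseteq\cC$ is a nonzero subspace of dimension at most $r$. We fix $\eta>0$ and $0<\eta'<1$, and set
\begin{equation}\label{eq:params}
\rho=\frac{\tau(r)+\eta}{1-\eta'},\qquad
u=\int_0^r\frac{dx}{\max(1,\eta'x)}=
\begin{cases}
r&\text{if }r\eta'<1,\\[2pt]
\dfrac{1+\ln(r\eta')}{\eta'}&\text{if }r\eta'\ge1.
\end{cases}
\end{equation}
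Note that $u\le r$. Our goal is to cover $\LIST(\cH,1-\rho)$. This list is empty if $\rho>1$, so we assume $\rho\le1$, and in particular $\eta\le1$. For $T\subseteq[n]$, let
\[
d(T)=\dim\{c\in\cH: c_i=0\text{ for all }i\in T\}.
\]
We call $T$ \emph{finished} if $d(T)=0$.

\subsection{A review of earlier pruning algorithms}

This subsection is only for comparison. Each earlier algorithm grows a single set $T$, which should become finished while staying inside an agreement set $A$. With uniform coordinates~\cite{KRSW23,Tam24}, the guaranteed probability of this event is exponentially small in the number of draws.

The algorithm of~\cite{GG25b}, following~\cite{AHS25}, gives coordinate $i$ the weight $d(T\cup\{i\})+\eta$. It excludes the coordinates of weight above $(1-\eta')(d(T)+\eta)$ and samples from the rest in proportion to weight. Its analysis shows that the potential
\[
\mathbf 1[T\subseteq A]\cdot\frac{(1-\eta')^{|T|}}{d(T)+\eta}
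\]
does not decrease in expectation. That takes a weighted form of Definition~\ref{def:design}, a bound on the normalizing constant in terms of the number of excluded coordinates, and a cancellation of this number against the agreements lost by exclusion. We need none of these steps.

\subsection{Our pruning algorithm}

For an unfinished set $T$ and a coordinate $i$, define
\[
T\oplus i=\begin{cases}
T\cup\{i\}&\text{if }d(T\cup\{i\})\le(1-\eta')\,d(T),\\
T&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:step}
\textup{(a)} If $T$ is unfinished and $i\in[n]$ is uniform, then $\E[d(T\oplus i)]\le(\rho-\eta)\,d(T)$.

\noindent\textup{(b)} Every set built from $\emptyset$ by applying $\oplus$ repeatedly has at most $u$ elements.
\end{lemma}

\begin{proof}
(a) In both cases of the definition, $d(T\oplus i)\le d(T\cup\{i\})/(1-\eta')$. Definition~\ref{def:design}, applied to the words of $\cH$ that vanish on $T$, gives $\E[d(T\cup\{i\})]\le\tau(r)\,d(T)$. Finally, $\tau(r)/(1-\eta')\le\rho-\eta$.

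(b) Each new element lowers the current dimension $d$ by at least $\max(1,\eta'd)$. The interval between the new and old dimensions thus contributes at least $1$ to the integral in~\eqref{eq:params}.
\end{proof}

The algorithm takes at most $N=\lceil16r^6/\eta^4\rceil$ steps. This value only has to be large enough to make $\sqrt N$ negligible against $N$. Members of the pool are counted with multiplicity.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm $\CLONE$}
\begin{enumerate}
\item Start with a pool of $M=\lfloor\eta N/r\rfloor$ copies of $\emptyset$.
\item Repeat the following step $N$ times, stopping early if all members are finished. Take any unfinished member $T$. Add $T\oplus i$ to the pool for a fresh uniform $i\in[n]$, and delete $T$ with probability $\rho$.
\item Return a uniformly random finished member, if there is one.
\end{enumerate}
\end{minipage}}
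\end{center}

\begin{lemma}\label{lem:pool}
For every $A\subseteq[n]$ with $|A|\ge\rho n$, the algorithm $\CLONE$ returns a subset of $A$ with probability at least $\eta/(r+\eta)$.
\end{lemma}

\begin{proof}
In the final pool, let $X$ be the number of members contained in $A$, and let $D$ be the sum of $d(T)$ over all members. At most $D$ members are unfinished, so at least $X-D$ finished members lie in $A$. There are at most $N$ finished members, since each was added in some step. Hence the success probability is at least $(\E X-\E D)/N$.

\smallskip
\emph{First count: $\E X\ge M$.} Initially $M$ members lie in $A$. A step on a set $T\subseteq A$ adds a subset of $A$ with probability at least $|A|/n\ge\rho$, and deletes one with probability $\rho$. Other steps do not change the count.

\smallskip
\emph{Second count: $\E D\le r\sqrt N$.} Initially the total dimension is at most $Mr\le\eta N$. By Lemma~\ref{lem:step}(a), its expected change in a step on $T$, given the past, is at most
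\[
(\rho-\eta)\,d(T)-\rho\,d(T)\le-\eta.
\]
Let $Z_j$ be the actual change in step $j$ minus its expectation given the past, with $Z_j=0$ if the loop has stopped. Put $Z=Z_1+\dots+Z_N$. If the loop stops early then $D=0$, and otherwise $D\le Mr-\eta N+Z\le Z$. The $Z_j$ are uncorrelated, because each has mean zero given the past. Also $\E Z_j^2\le r^2$, because a step changes the total by at most $r$. Thus $\E D\le\E|Z|\le\sqrt{\E Z^2}\le r\sqrt N$.

\smallskip
By the choice of $M$ and $N$, and since $\eta\le r$, the success probability is at least
\[
\frac{M-r\sqrt N}{N}\ \ge\ \frac\eta r-\frac{2r}{\sqrt N}\ \ge\ \frac\eta r-\frac{\eta^2}{2r^2}\ \ge\ \frac{\eta}{r+\eta}.\qedhere
\]
\end{proof}

\subsection{Sum-set structure from a finished set}

The next lemma is \cite[Theorem 3.8]{GG25b}, with its proof phrased in terms of a left inverse.

\begin{lemma}\label{lem:sumset}
Let $T$ be finished, with $|T|\le r$, and let $|L_i|\le\ell$ for all $i$. In $n\ell\cdot\poly(r,s)$ field operations one can compute a $(|T|,\ell)$ sum-set $P_T$ in $\cH$ that contains every $c\in\cH$ with $c_i\in L_i$ for all $i\in T$.
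\end{lemma}

\begin{proof}
The restriction map $\cH\to\Sigma^T$ is injective, so it has a linear left inverse. That is, there are linear maps $\phi_i:\Sigma\to\cH$ such that $c=\sum_{i\in T}\phi_i(c_i)$ for every $c\in\cH$. Take $P_T=\sum_{i\in T}\phi_i(L_i)$. Gaussian elimination finds the $\phi_i$ in $\poly(r,s)$ operations, and there are at most $r\ell$ codewords to write down.
\end{proof}

\subsection{Combining pruning and sum-set structure}

\begin{theorem}\label{thm:main}
Let $\cH,\eta,\eta',\rho,u$ be as above, let $L_1,\dots,L_n\subseteq\Sigma$ have size at most $\ell$, and let $t'>0$. There is a randomized algorithm that outputs at most
\[
t=\Bigl\lceil\frac{r+\eta}{\eta}\Bigl(u\ln\ell+\ln\Bigl(\frac r\eta+1\Bigr)+t'\Bigr)\Bigr\rceil
\]
many $(u,\ell)$ sum-sets in $\cH$, whose union contains $\LIST(\cH,1-\rho)$ with probability at least $1-e^{-t'}$. It runs in time $\widetilde O\bigl(n\log q\cdot\poly(\ell,r,s,1/\eta)\cdot(1+t')\bigr)$. Moreover, $|\LIST(\cH,1-\rho)|\le(r/\eta+1)\,\ell^u$.
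\end{theorem}

\begin{proof}
Run $\CLONE$ independently $t$ times, and output $P_T$ for each returned set $T$. By Lemmas~\ref{lem:step}(b) and~\ref{lem:sumset}, each $P_T$ is a $(u,\ell)$ sum-set.

Write $\cL=\LIST(\cH,1-\rho)$ and $p=\eta/(r+\eta)$. For $c\in\cL$, Lemma~\ref{lem:pool} with $A=\{i:c_i\in L_i\}$ shows that one run covers $c$ with probability at least $p$. One run covers at most $\ell^u$ words, so $p|\cL|\le\ell^u$. The probability that some $c\in\cL$ is missed by all $t$ runs is therefore at most $(\ell^u/p)\,e^{-pt}\le e^{-t'}$.

A step of $\CLONE$ computes the rank of a matrix with at most $r$ rows and $(r+1)s$ columns. The whole algorithm thus uses $t\,(N+n\ell)\cdot\poly(r,s)$ field operations.
\end{proof}

\begin{remark}
Theorem~3.9 of~\cite{GG25b} has the same radius and success probability, and has $r\ln\ell$ in place of our $u\ln\ell$ in the value of $t$. It states the number of summands as $\min(r,\lceil(1+\ln(r\eta'))/\eta'\rceil)$. The derivation of the second term there assumes $r\eta'\ge1$, and the expression inside the ceiling is negative when $r\eta'<1/e$. This is why~\eqref{eq:params} lists the case $r\eta'<1$ separately.
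\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Apply Theorem~\ref{thm:main} with $t'=5$ and
\begin{equation}\label{eq:choice}
\eta=\frac\eps4,\qquad \eta'=\frac{\eps}{2(R+\eps)},\qquad\text{so that}\qquad \rho\le\frac{R+\eps/2}{1-\eta'}=R+\eps.
\end{equation}
If $1\le R/\eps\le r$, then $1/\eta'\le4R/\eps$ and $r\eta'\le r\eps/R$. Both cases of~\eqref{eq:params} then give $u\le(4R/\eps)(1+\ln(r\eps/R))$.
\end{proof}

\section{Efficient List Recovery of FRS Codes}

We now derive the application to FRS codes, \cite[Theorem 4.2]{GG25b}, using the parameter choices made there.

Let $\gamma$ generate $\F_q^*$, and let $\alpha_1,\dots,\alpha_n\in\F_q^*$ be such that the points $\alpha_i\gamma^j$, for $i\in[n]$ and $0\le j<s$, are distinct. The $s$-folded Reed--Solomon code of rate $R$ encodes a polynomial $f$ of degree less than $Rsn$ by the word whose $i$th symbol is $(f(\alpha_i),f(\alpha_i\gamma),\dots,f(\alpha_i\gamma^{s-1}))$. We need two known facts about this code $\cC$.

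\begin{theorem}[\cite{GK16}]\label{thm:GK}
The code $\cC$ is a $\tau$-subspace-design code with $\tau(r)=sR/(s-r+1)$ for $1\le r\le s$.
\end{theorem}

\begin{theorem}[\cite{GW13,GHKS25}]\label{thm:GW}
Given input lists of size $\ell$ and an integer $1\le r<s$, one can find in time $\widetilde O(n\log q\cdot\poly(\ell,s))$ an affine subspace of $\cC$ of dimension at most $r$ that contains $\LIST\bigl(\cC,\,1-\frac{s}{s-r}(R+\frac\ell r)\bigr)$.
\end{theorem}

\begin{theorem}
Let $0<\eps<1-R$ and $s>16(R+\eps)\ell/\eps^2$. Given input lists of size $\ell$, one can output in time $\widetilde O(n\log q\cdot\poly(s))$ a collection of $\widetilde O(\ell/\eps^3)$ many
\[
\Bigl(\frac{2(R+\eps)}{\eps}\ln\frac{2e\ell}{R+\eps},\ \ell\Bigr)\text{ sum-sets}
\]
whose union contains $\LIST(\cC,1-R-\eps)$ with probability at least $1/2$.
\end{theorem}

\begin{proof}
Take $r=\lfloor4\ell/\eps\rfloor$. Then $\ell/r\le\eps/3$ and $\frac{s}{s-r}\le\frac{R+\eps}{R+3\eps/4}$. Hence Theorem~\ref{thm:GW} gives an affine space $a+\cH$ of dimension at most $r$ that contains the list, and Theorem~\ref{thm:GK} gives $\tau(r)\le R+\eps/4$.

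If $\cH=\{0\}$, output $\{a\}$. Otherwise apply Theorem~\ref{thm:main} to $\cH$ and the lists $L_i-a_i$, with $t'=1$ and the parameters~\eqref{eq:choice}. Then add $a$ to one summand of each sum-set. The bound on the number of summands follows from $1\le r\eta'\le2\ell/(R+\eps)$. The bound on the number of sum-sets follows from this and $r/\eta\le16\ell/\eps^2$. The running time is as stated because $\ell$, $r$ and $1/\eta$ are all at most $s$.
\end{proof}

The count stated in~\cite{GG25b} is $\widetilde O(\ell^2/\eps^3)$. The saving comes only from using $u$ rather than $r$ in the union bound, which their argument would also allow.

\section{Open Questions}

Goyal and Guruswami conjecture that, for FRS codes, $\poly(\ell/\eps)$ sum-sets with $O((R+\eps)/\eps)$ summands suffice. They also ask for a deterministic pruning algorithm. Our proof settles neither problem. Since it uses only uniform coordinates and coins of a fixed bias, it suggests a concrete version of the second.

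\begin{question}
Can the random choices of $\CLONE$ be drawn from an explicit sample space of size $\poly(n,r/\eta)$, so that Lemma~\ref{lem:pool} still gives a positive probability for every $A$?
\end{question}

\end{document}
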